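\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{{\bf E}}
\newcommand{\fatp}{{\bf P}}
\newcommand{\Hyp}{{\mathbb H}^2}
\newcommand{\Hypn}{{\mathbb H}^n}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\inn}{\mbox{ in }}

\begin{document}
\title{The five phases of the Poisson Boolean model in hyperbolic space of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_C$ and $N_V$ be the numbers of unbounded covered and vacant components in the Poisson Boolean model in $\Hypn$ with intensity $\lambda$ and radius $R$. For every $n\ge3$ and every $R>0$ we show that the four critical intensities satisfy $0<\lambda_c<\lambda_u<\lambda_u^*<\lambda_c^*<\infty$, and that $(N_C,N_V)$ is a.s.\ equal to $(0,1)$, $(\infty,1)$, $(1,1)$, $(1,\infty)$ and $(1,0)$ on the intervals $[0,\lambda_c]$, $(\lambda_c,\lambda_u]$, $(\lambda_u,\lambda_u^*)$, $[\lambda_u^*,\lambda_c^*)$ and $[\lambda_c^*,\infty)$ respectively. Thus each region has a non-uniqueness phase for every radius. In contrast to the situation in $\Hyp$, uniqueness fails at the uniqueness thresholds, and the exponential decay rate of the connection probability jumps there.
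\end{abstract}

\noindent{\bf Keywords and phrases:\/} continuum percolation, vacant set, uniqueness threshold, hyperbolic space

\noindent{\bf Subject classification:\/} 60K35, 82B43

\section{Introduction}

In the \emph{Poisson Boolean model}, every point of a Poisson process of intensity $\lambda$ is the center of a closed ball of radius $R$. The union $C$ of the balls is the \emph{covered} region, and its complement $V$ is the \emph{vacant} region. Write $N_C$ and $N_V$ for their numbers of unbounded components. In ${\mathbb R}^n$ neither number can exceed $1$, see \cite{meester}. In ${\mathbb R}^2$ the two regions never percolate at the same time, whereas for $n\ge3$ they do so on an interval of intensities \cite{sarkar}.

Tykesson \cite{tykesson} showed that hyperbolic space behaves differently. In $\Hyp$ he proved, for every $R$, that there are intensities $0<\lambda_c<\lambda_u<\infty$ such that $(N_C,N_V)$ is $(0,1)$ on $[0,\lambda_c]$, $(\infty,\infty)$ on $(\lambda_c,\lambda_u)$ and $(1,0)$ on $[\lambda_u,\infty)$. In $\Hypn$, $n\ge3$, he proved that $C$ has a non-uniqueness phase provided that $R$ is large. Dickson \cite{dickson} extended the latter result to marked random connection models whose connection function is sufficiently spread out. Dickson and Heydenreich \cite{dh} obtained mean-field critical exponents in $\Hyp$ and ${\mathbb H}^3$ without such an assumption, by a method which does not go through non-uniqueness. That uniqueness is monotone in $\lambda$ is due to Tykesson \cite{tykesson2} for $C$, and to Mu and Sapozhnikov \cite{ms} for both regions. The paper \cite{tykesson2} also shows that uniqueness fails at $\lambda_u$ in $\Hyp\times{\mathbb R}$.

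In this paper we determine $(N_C,N_V)$ in $\Hypn$ for all $n\ge3$, all radii and all intensities, the critical ones included. The condition that $R$ be large is removed, and the vacant region is shown to have a non-uniqueness phase as well. The resulting picture differs from the planar one in two ways. There are infinitely many unbounded components \emph{at} each uniqueness threshold. Moreover, the two non-uniqueness phases, which coincide in $\Hyp$, are separated by a phase in which both regions have exactly one unbounded component.

The proofs are organized around the exponential decay rate $\Delta$ of the probability that two points are connected. Since $\Hypn$ is isotropic, this single number determines the phase. The main new tool is a lemma which says that if $\Delta<1$, then a cluster crossing the slab between two hyperplanes is very likely to come close to their common perpendicular. This lets us glue clusters together without changing the intensity.

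Section \ref{discrete} recalls the related results for graphs and the ideas we borrow from them. Section \ref{geometry} collects what we need about $\Hypn$. The main theorems are stated in Section \ref{model}, together with some basic lemmas. Section \ref{critical} treats the percolation thresholds, Section \ref{slabs} the crossings of slabs, and Section \ref{number} completes the proofs.

\section{Non-uniqueness in discrete percolation}\label{discrete}

For Bernoulli percolation on a transitive graph, let $p_c$ and $p_u$ be the thresholds for existence and uniqueness of an infinite cluster. Benjamini and Schramm \cite{bs96} conjectured that $p_c<p_u$ on every nonamenable such graph, and proved this for planar graphs with one end \cite{bs01}; see also Lalley \cite{lalley}. Hutchcroft \cite{hutch19} proved it for Gromov hyperbolic graphs, and a proof of the full conjecture for bond percolation is given in the recent preprint \cite{openai}. These theorems concern independent percolation on a fixed graph and do not apply directly to our model. Our proof of the corresponding inequality is different. In particular it avoids the BK inequality, which is not available for paths in $V$.

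The behaviour at $p_u$ depends on the graph. In the planar case there is uniqueness at $p_u$ \cite{bs01} and exponential decay of connectivity below it \cite{schonmann}. On nonamenable products uniqueness fails at $p_u$ \cite{peres}, and Hutchcroft and Pan \cite{hp} showed that on the product of a tree and an amenable group the dimension of the limit set of a cluster jumps at $p_u$. We do not know of such results for lattices in $\Hypn$, $n\ge3$. Our arguments use the whole isometry group, and we make no claim about lattices. The closest relative of our inequality $\lambda_u<\lambda_u^*$ is an unpublished argument of D'Achille and Curien, reported in \cite{im}, which gives $p_u\le1/2$ for Voronoi percolation in $\Hypn$, $n\ge3$.

Several ideas below come from the discrete theory. Supermultiplicativity is used to bound critical connection probabilities in \cite{hutch16}. Proposition \ref{stable} is a finite-size criterion in the spirit of \cite{dct}, weighted by a power of the height as in \cite{hutch20}. The mass transport to nearest points in Proposition \ref{unique} is modelled on \cite{haggperes}. Combining the square root trick, a gluing lemma and a two-dimensional renormalization, as we do in Proposition \ref{open}, is the strategy used for Euclidean slabs in \cite{dst}.

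\section{Hyperbolic space}\label{geometry}

We refer to \cite{ratcliffe} for background. We use the upper half-space model, with points $x=(\xi,h)\in{\mathbb R}^{n-1}\times(0,\infty)$, metric $|dx|/h$, volume $d\mu=h^{-n}d\xi\,dh$ and origin $o=(0,1)$. The function $\log h$ is $1$-Lipschitz. We write $d$ for the distance, $[x,y]$ for a geodesic segment, $S(x,\rho)$ for a closed ball, and $F^\rho=\{x:d(x,F)\le\rho\}$. The notation $f\lesssim g$ means that $f/g$ is bounded by a constant depending only on $n$, $R$, $\lambda$ and parameters fixed beforehand. For instance $\mu(S(o,\rho))\lesssim e^{(n-1)\rho}$. Since $\cosh d(o,x)=(|\xi|^2+h^2+1)/(2h)$, integrating first over $\xi$ gives
\begin{equation}\label{integral}
\int e^{-(n-1)d(o,x)}h(x)^{\frac{n-1}2}\,d\mu(x)\lesssim\int_0^\infty\frac{h^{(n-3)/2}}{(1+h^2)^{(n-1)/2}}\,dh<\infty.
\end{equation}

Given a unit speed geodesic line $\gamma$, let $\gamma(t(x))$ be the point of $\gamma$ nearest to $x$, and let $r(x)=d(x,\gamma)$. The line element is at least $\cosh(r)|dt|$. Hence $t$ is $1$-Lipschitz and
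\begin{equation}\label{fermi}
|t(x)-t(y)|\le 2\,d(x,y)\,e^{d(x,y)-r(x)}.
\end{equation}
The sets $\{t\ge s\}$ are half-spaces, and they shrink to the endpoint $\gamma(\infty)$ as $s\to\infty$. If $\gamma$ runs vertically down to $\zeta\in{\mathbb R}^{n-1}$, then $t(x)=-\log|x-\zeta|$ up to an additive constant. These half-spaces are then the Euclidean half-balls
\[B(\zeta,\rho):=\{x\in\Hypn:|x-\zeta|\le\rho\}.\]

The \emph{limit set} of $F\subset\Hypn$ is the set of its accumulation points on the sphere at infinity. We call $F$ \emph{large} if its limit set has positive Lebesgue measure.

\subsection{Mass transport}

Any two points of $\Hypn$ are interchanged by an isometry. So a measurable $f:\Hypn\times\Hypn\to[0,\infty]$ which is invariant under the diagonal action of the isometry group is symmetric, and
\begin{equation}\label{mtp}
\int f(x,y)\,d\mu(y)=\int f(y,x)\,d\mu(y).
\end{equation}
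This is the only form of the mass transport principle of \cite{bs01} that we need.

\section{The Poisson Boolean model in hyperbolic space}\label{model}

Let $X$ be a Poisson process on $\Hypn$ with intensity measure $\lambda\mu$, let $C=\bigcup_{x\in X}S(x,R)$ and let $V=\Hypn\setminus C$. As in \cite{tykesson}, put
\[\lambda_c=\inf\{\lambda:N_C>0\mbox{ a.s.}\},\qquad\lambda_u=\inf\{\lambda:N_C=1\mbox{ a.s.}\},\]
\[\lambda_c^*=\sup\{\lambda:N_V>0\mbox{ a.s.}\},\qquad\lambda_u^*=\sup\{\lambda:N_V=1\mbox{ a.s.}\}.\]
Our main result is the following.

\begin{theorem}\label{main}
For every $n\ge3$ and every $R>0$,
\[0<\lambda_c<\lambda_u<\lambda_u^*<\lambda_c^*<\infty,\]
and almost surely
\[(N_C,N_V)=\left\{\begin{array}{ll}
(0,1),&\lambda\in[0,\lambda_c],\\
(\infty,1),&\lambda\in(\lambda_c,\lambda_u],\\
(1,1),&\lambda\in(\lambda_u,\lambda_u^*),\\
(1,\infty),&\lambda\in[\lambda_u^*,\lambda_c^*),\\
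(1,0),&\lambda\in[\lambda_c^*,\infty).
\end{array}\right.\]
\end{theorem}

From now on $\lambda>0$, and $O$ denotes either one of $C$ and $V$. We write $A\lr A'$ \emph{in} $\Omega$ if some path in $O\cap\Omega$ joins $A$ to $A'$, and omit $\Omega$ when it is the whole space. The probability $\fatp[x\lr y]$ depends only on $d=d(x,y)$. Call it $\tau(d)$, and define
\[\Delta=\Delta_O(\lambda):=\inf_{d>0}\frac{-\log\tau(d)}{d}.\]
Thus $\tau(d)\le e^{-\Delta d}$ for all $d$. Clearly $\Delta_C$ is non-increasing and $\Delta_V$ is non-decreasing in $\lambda$.

\begin{theorem}\label{rate}
Let $n\ge2$ and $R>0$. The number of unbounded components of $O$ is a.s.\ $0$ if $\Delta\ge n-1$, it is $\infty$ if $0<\Delta<n-1$, and it is $1$ if $\Delta=0$.
\end{theorem}

For $n\ge3$ the two theorems show that $\Delta_C\ge\Delta_C(\lambda_u)>0$ on $(0,\lambda_u]$ while $\Delta_C=0$ on $(\lambda_u,\infty)$. So $\Delta_C$ jumps at $\lambda_u$, and likewise $\Delta_V$ jumps at $\lambda_u^*$.

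Call an event \emph{increasing} if it is preserved by adding points to $X$ when $O=C$, and by removing points when $O=V$. All $\sigma$-fields are completed. The following facts are standard and will often be used without comment.

\begin{itemize}
\item[(a)] Increasing events are positively correlated (the FKG inequality, \cite[Theorem 20.4]{lastpenrose}). Hence, if $E_1,\dots,E_m$ are increasing and equally likely, then $\fatp[E_1]\ge1-(1-\fatp[\bigcup_iE_i])^{1/m}$. This is the square root trick.
\item[(b)] An event has probability $0$ or $1$ if it is invariant under the translations along some geodesic, or if it is unaffected by changes of $X$ in bounded sets. The number of unbounded components of $O$ is an a.s.\ constant in $\{0,1,\infty\}$, see \cite[Section 4]{tykesson}.
\item[(c)] Let $F$ be a bounded Boolean combination of finitely many balls and half-spaces. Then $O\cap F$ is defined by finitely many quadratic inequalities. Its components are path connected, and their number is bounded by a polynomial in $|X\cap F^R|$, see \cite[Chapters 5 and 7]{bpr}. In particular this number has finite mean.
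\item[(d)] The probability of an event determined by the points in a bounded set is continuous in $\lambda$. Hence $\fatp[A\lr A'\inn\Omega]$, an increasing limit of such probabilities, is lower semicontinuous in $\lambda$.
\end{itemize}

Next we describe how configurations will be modified. Fix a partition of $\Hypn$ into \emph{cells} of diameter less than $\min(R,1)$, each containing a ball of some fixed radius. The Voronoi cells of a suitable maximal separated set will do. A cell is \emph{favourable} if it contains a point of $X$ when $O=C$, and if it contains none when $O=V$. For bounded $F$, let $[F]$ be the union of the cells meeting $F^R$, and put
\[a:=2R+1.\]
The set $O\cap F$ is determined by $X\cap[F]$, and the points in $[F]$ have no influence on $O$ at distance $a$ or more from $F$. If all cells in $[F]$ are favourable then $F\subset O$, and if none is then $F\cap O=\emptyset$.

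To \emph{open} a finite collection of cells is to resample each unfavourable one, conditioned on being favourable. This can only enlarge $O$. \emph{Closing} is the opposite operation, and can only shrink $O$. To open or close a set $F$ means to do so with the cells in $[F]$.

\begin{lemma}\label{modify}
If opening (or closing) $m$ given cells takes every configuration in $E$ to one in $E'$, then $\fatp[E]\le c_m\fatp[E']$, where $c_m$ depends only on $m$, $n$, $R$ and $\lambda$. This remains true conditionally on the points outside any set containing these cells.
\end{lemma}
\begin{proof}
The modified process has the law of $X$ conditioned on all $m$ cells being favourable (or unfavourable), and the probability of this event is bounded below.
\end{proof}

For example, opening two balls gives, for each fixed $\rho$,
\begin{equation}\label{balls}
\fatp[S(x,\rho)\lr S(y,\rho)]\lesssim e^{-\Delta d(x,y)}.
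\end{equation}

\begin{lemma}\label{tube}
For every $\alpha>\Delta$ there are $M<\infty$ and $c>0$ such that for all $x,y$,
\[\fatp[x\lr y\inn[x,y]^M]\ge ce^{-\alpha d(x,y)}.\]
\end{lemma}
\begin{proof}
Choose $d_0$ with $\tau(d_0)>e^{-\alpha d_0}$. Then choose $M\ge d_0$ such that $\fatp[u\lr v\inn S(u,M)]\ge e^{-\alpha d_0}$ when $d(u,v)=d_0$. Cut $[x,y]$ into pieces of length $d_0$ and a shorter remainder, which lies in $O$ with probability bounded below. Now apply the FKG inequality.
\end{proof}

\section{The situation at $\lambda_c$ and $\lambda_c^*$}\label{critical}

In this section we show that $O$ percolates exactly when $\Delta<n-1$, and that $\Delta$ cannot drop from $n-1$ directly to $0$. The first statement is formulated for subspaces, since it will also be needed in a plane.

\begin{prop}\label{noperc}
Let $\Pi\subset\Hypn$ be a totally geodesic subspace of dimension $m\ge2$. If $\Delta\ge m-1$, then a.s.\ all components of $O\cap\Pi$ are bounded.
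\end{prop}
\begin{proof}
Assume $o\in\Pi$, and let $K$ be the set of points connected to $o$ in $\Pi$. By Lemma \ref{modify} it suffices to show that $\theta:=\fatp[K\mbox{ is unbounded}]$ is $0$. For an integer $k>a+1$, let $W$ be a maximal $1$-separated subset of $\Pi\cap\partial S(o,k)$, so that $|W|\lesssim e^{(m-1)k}$. Let $Y$ and $Z$ be the numbers of $w\in W$ such that $K$ meets $S(w,1)$ and $S(w,1+a)$ respectively. By (\ref{balls}), $\E[Z]\le c_0$ with $c_0$ independent of $k$.

Fix $N$ and let $E_i=\{Y\le i,\ 1\le Z\le N\}$. Suppose that $E_i$ occurs and $K$ meets $S(w,1)$, and close $S(w,1)$. The new $K$ is a subset of the old one. It misses $S(w,1)$ but still meets $S(w,1+a)$. Therefore
\begin{align*}
\fatp[E_i\setminus E_0]&\le\sum_{w\in W}\fatp[E_i,\,K\cap S(w,1)\ne\emptyset]\\
&\lesssim\sum_{w\in W}\fatp[E_{i-1},\,K\cap S(w,1+a)\neq\emptyset]\le N\,\fatp[E_{i-1}].
\end{align*}
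By induction $\theta-c_0/N\le\fatp[E_N]\le c(N)\fatp[E_0]$, with $c(N)$ independent of $k$. On $E_0$ we have $k-a-1\le\sup_{x\in K}d(o,x)\le k$, so $\fatp[E_0]$ is summable in $k$. Hence $\theta\le c_0/N$ for every $N$.
\end{proof}

\begin{prop}\label{perc}
If $\Delta<n-1$, then $O$ a.s.\ has an unbounded component.
\end{prop}
\begin{proof}
Fix $\alpha\in(\Delta,n-1)$ and take $M$ from Lemma \ref{tube}. Let $T_x$ be the event that $o\lr x$ in $[o,x]^M$, and let $p(k)$ be its probability when $d(o,x)=k$. By the FKG inequality $p(k)\ge p(u)p(k-u)$, so $p(k-u)\lesssim e^{\alpha u}p(k)$ for $0\le u\le k$.

Let $x,y\in\partial S(o,k)$ form an angle $\vartheta>0$ at $o$, and put $u=u_0+\log(\pi/\vartheta)$. Suppose first that $u<k$, and let $y'\in[o,y]$ be at distance $u$ from $o$. By the hyperbolic law of sines, $[y',y]$ is at distance more than $2M+2R$ from $[o,x]$ if the constant $u_0$ is large enough. Consider a path realizing $T_y$ after its last visit to the hyperplane perpendicular to $[o,y]$ at $y'$. It shows that $S(y',M)\lr y$ in $[y',y]^M$. This event is independent of $T_x$, and by Lemma \ref{modify} its probability is $\lesssim p(k-u)$. Thus
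\[\fatp[T_x\cap T_y]\lesssim\vartheta^{-\alpha}p(k)^2.\]
If $u\ge k$, the same bound follows from $p(k)\ge ce^{-\alpha k}$.

The function $\vartheta^{-\alpha}$ is integrable on the $(n-1)$-sphere. So the proportion $Z$ of points $x\in\partial S(o,k)$ for which $T_x$ occurs satisfies $\E[Z^2]\lesssim\E[Z]^2$. Hence $\fatp[o\lr\partial S(o,k)]\ge\fatp[Z>0]$ is bounded below uniformly in $k$, and (b) finishes the proof.
\end{proof}

\begin{prop}\label{stable}
If $\Delta(\lambda)\ge n-1$, then $\Delta(\lambda')\ge(n-1)/2$ for all $\lambda'$ in a neighbourhood of $\lambda$.
\end{prop}
\begin{proof}
Put $s=(n-1)/2$. For $L>1$, let $K_x$ consist of $S(x,1)$ and all points connected to it in $S(x,L)$. Define
\[j(x,u)=\frac{\fatp[K_x\mbox{ meets }\partial S(x,L),\ d(u,K_x)\le a+2]}{\mu(S(o,1))},\quad\kappa=\int j(o,u)h(u)^s\,d\mu(u).\]
At intensity $\lambda$ we have $j(o,u)\lesssim e^{-(n-1)d(o,u)}$ uniformly in $L$, by (\ref{balls}). Also $j(o,u)\to0$ as $L\to\infty$, by Proposition \ref{noperc}. By (\ref{integral}) and dominated convergence we can fix $L$ so that $\kappa<1$. By (d), $\kappa<1$ also for $\lambda'$ close to $\lambda$, and we now work at such an intensity. The maps $(\xi,h)\mapsto(\xi_0+h_0\xi,h_0h)$ are isometries, so
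\begin{equation}\label{eigen}
\int j(x,u)h(u)^s\,d\mu(u)=\kappa h(x)^s\quad\mbox{for all }x.
\end{equation}

Fix a point $y$ and a ball $\Lambda$, and let $g(x)=\fatp[S(x,1)\lr S(y,1)\inn\Lambda]$. Put $L'=L+a+2$. We claim that
\begin{equation}\label{simon}
g(x)\le\int j(x,u)g(u)\,d\mu(u)\quad\mbox{if }d(x,y)>L'.
\end{equation}
Take a path in $O\cap\Lambda$ from $S(x,1)$ to $S(y,1)$. Its existence forces $K_x$ to meet $\partial S(x,L)$. Let $z$ be its last point in $K_x^{a+1}$. For every $u\in S(z,1)$ we have $d(u,K_x)\le a+2$, and the rest of the path joins $S(u,1)$ to $S(y,1)$ while staying at distance more than $R$ from $[K_x^1]$. Now for any finite union $U$ of cells, the event $\{[K_x^1]=U\}$ is determined by $X\cap U$, and on this event so is $K_x$. Given $X\cap U$, the probability of a connection from $S(u,1)$ to $S(y,1)$ in $\Lambda\setminus U^R$ is at most $g(u)$. Summing over $U$ and integrating over $u$ gives (\ref{simon}).

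Since $g$ has bounded support, $m:=\sup_xg(x)h(x)^{-s}$ is finite. By (\ref{eigen}) and (\ref{simon}), $m\le\max(\kappa m,e^{sL'}h(y)^{-s})$, and so $g(o)\le m\le e^{sL'}h(y)^{-s}$. Taking $y=(0,e^d)$ and letting $\Lambda$ exhaust $\Hypn$, we get $\tau(d)\le e^{sL'-sd}$. By Lemma \ref{tube} this implies $\Delta(\lambda')\ge s$.
\end{proof}

\section{Crossings of slabs}\label{slabs}

Our first lemma says that a cluster which reaches a set $Q$ can be continued along a geodesic in $Q$, at nearly the price given by Lemma \ref{tube}. Some care is needed, especially for $V$, because joining the cluster to the geodesic may create other connections by accident. We keep these under control by a pigeonhole argument over several radii.

\begin{lemma}\label{step}
Let $\alpha>\Delta$ and $\epsilon>0$. There are $M<\infty$ and $c>0$ with the following property. Let the compact set $Q$ be a union of geodesic segments of length at most $L$, each with an endpoint in a set $T$. Suppose that $Q^M\subset\Omega$ and $Q^M\cap A=\emptyset$. Then, conditionally on the points of $X$ outside $Q^M$,
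\[\fatp[A\lr T\inn\Omega]\ge c\,e^{-\alpha L}\mu(Q^1)^{-\epsilon}\,\fatp[A\lr Q\inn\Omega].\]
\end{lemma}
\begin{proof}
All probabilities in this proof are conditional. Let $M_0$ be the constant from Lemma \ref{tube} and $J\ge1/\epsilon$ an integer. Put $\rho_j=M_0+2+(j+1)a$ and $M=\rho_J$. Let $W$ be a maximal $1$-separated subset of $Q$, and write $S_j(w)=S(w,\rho_j)$. Let $U=[Q^{M_0}]$, and let $K$ be the set of points connected to $A$ in $\Omega\setminus Q^{M_0+a}$. Note that $K$ does not depend on $X\cap U$.

For $0\le j<J$, let $G_j(w)$ be the event that all cells in $[S_j(w)]\setminus U$ are favourable. Let $F_j$ be the event that for some $w\in W$, both $G_j(w)$ occurs and $K$ meets $S_j(w)$. Condition on the points outside $U$, suppose that $F_j$ occurs, and choose such a $w$. By Lemma \ref{tube} and the FKG inequality, with probability at least a constant times $e^{-\alpha L}$, the remaining cells of $[S_j(w)]$ are favourable and $w\lr T$ in $Q^{M_0}$. In that case $A\lr T$ in $\Omega$. Hence
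\begin{equation}\label{attach}
\fatp[F_j]\lesssim e^{\alpha L}\,\fatp[A\lr T\inn\Omega].
\end{equation}

Let $n_j$ be the number of $w\in W$ such that $K$ meets $S_j(w)$, and let $b=(|W|+1)^{1/J}\lesssim\mu(Q^1)^\epsilon$. If $A\lr Q$ in $\Omega$, then $1\le n_0\le\dots\le n_J<b^J$. By the pigeonhole principle, one of the events
\[E_{ij}=\{b^i\le n_j\le n_{j+1}<b^{i+1}\},\qquad0\le i,j<J,\]
then occurs. In view of (\ref{attach}), it remains to show that $\fatp[E_{ij}]\lesssim b\,\fatp[F_j]$.

Let $E(w)$ be the event that $E_{ij}\setminus F_j$ occurs and $K$ meets $S_j(w)$. Let $E'(w)$ be the set of configurations obtainable from one in $E(w)$ by opening the cells in $[S_j(w)]\setminus U$. Then $E'(w)\subset F_j$, and by Lemma \ref{modify},
\begin{equation}\label{count}
b^i\,\fatp[E_{ij}\setminus F_j]\le\sum_{w\in W}\fatp[E(w)]\lesssim\sum_{w\in W}\fatp[E'(w)].
\end{equation}

Fix $w$ and a configuration $X'\in E'(w)$, obtained from $X_w\in E(w)$. Suppose that $X'$ is also obtained from $X_{w'}\in E(w')$, where $d(w,w')>2\rho_{j+1}$. The configurations $X'$ and $X_{w'}$ have the same points and the same set $O$ outside $S_{j+1}(w')$. Thus $G_j(w)$ occurs in $X_{w'}$. As $F_j$ fails in $X_{w'}$, the set $K(X_{w'})$ misses $S_j(w)$. On the other hand, $K(X_w)$ contains a path from $A$ to $S_j(w)$. This path lies in $O(X')$ but not in $O(X_{w'})$, so it meets $S_{j+1}(w')$. Therefore $w'$ is one of the fewer than $b^{i+1}$ points counted by $n_{j+1}(X_w)$.

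Only boundedly many $w'\in W$ lie within distance $2\rho_{j+1}$ of $w$. So each configuration belongs to $\lesssim b^{i+1}$ of the events $E'(w)$, and the right side of (\ref{count}) is $\lesssim b^{i+1}\fatp[F_j]$, as required.
\end{proof}

For the rest of the section we fix a geodesic line $\gamma$, with coordinates $t$ and $r$ as in Section \ref{geometry}. The idea behind the next lemma is as follows. At distance $k$ from $\gamma$ the slab $\{0\le t\le1\}$ has width of order $e^k$. A cluster crossing it there gets about $e^k$ chances to turn towards $\gamma$, each succeeding with probability about $e^{-\Delta k}$.

\begin{lemma}\label{climb}
Suppose $\Delta<1$. For every $\delta>0$ there is $\rho<\infty$ such that for all $A\subset\{t\le0\}$ and $\Omega\supset\{0\le t\le1\}$, conditionally on the points of $X$ outside $\{0\le t\le1\}$,
\[\fatp\big[A\lr\{t\ge1\}\inn\Omega,\ A\nlr S(\gamma(0),\rho)\inn\Omega\big]\le\delta.\]
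\end{lemma}
\begin{proof}
Choose $\alpha\in(\Delta,1)$, then $\eta>0$ with $\alpha(1+\eta)<1$, and then $\beta,\epsilon>0$ with
\begin{equation}\label{choice}
\alpha\eta+\epsilon(n-1)(1+\eta)<\beta<\frac{\eta}{1+\eta}.
\end{equation}
Take $M$ from Lemma \ref{step}. By (\ref{fermi}) there is a constant $b$ such that, with $\ell_k:=be^{-k}$,
\begin{equation}\label{narrow}
|t(x)-t(y)|<\ell_k\quad\mbox{whenever }r(x)\ge k-M\mbox{ and }d(x,y)\le M+R.
\end{equation}
Fix a ball $\Lambda$. For real $s$ and $k$ with $[s,s+5\ell_k]\subset[0,1]$, define
\begin{align*}
U(s,k)&=\{s\le t<s+5\ell_k,\ r\ge k-M\},\\
Q(s,k)&=\{s+\ell_k\le t\le s+3\ell_k,\ r\le k\},\\
\Omega(s,k)&=\Omega\cap\{t\le s+4\ell_k\}.
\end{align*}
Let $Z(s,k)$ be the event that $A\lr\{t\ge s+3\ell_k\}$ in $\Omega\cap\Lambda$, and let
\[E(s,k)=Z(s,k)\cap\{A\nlr Q(s,k)\inn\Omega(s,k)\}.\]
We claim that there is $k_0$, independent of $A$, $\Omega$ and $\Lambda$, such that for all $k\ge k_0$ and all $s$,
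\begin{equation}\label{claim}
\fatp[E(s,k)\mid X\setminus U(s,k)]\le1-e^{-\beta k}.
\end{equation}

We first note a consequence of (\ref{claim}). The event $E(s,k)$ is determined by $O\cap\{t\le s+4\ell_k\}$. By (\ref{narrow}) it does not depend on the points in $U(s',k)$ for $s'\ge s+5\ell_k$. So if (\ref{claim}) holds at level $k$ and $s_{i+1}=s_i+5\ell_k$, successive conditioning gives
\begin{equation}\label{product}
\fatp\Big[\bigcap_{i=1}^mE(s_i,k)\;\Big|\;X\setminus\bigcup_{i=1}^mU(s_i,k)\Big]\le\exp(-me^{-\beta k}).
\end{equation}

If $k\ge\sup_\Lambda r$, then $E(s,k)$ is empty and (\ref{claim}) is trivial. Hence it suffices to deduce (\ref{claim}) at level $k\ge k_0$ from (\ref{claim}) at level $k'=(1+\eta)k$. Condition on $X\setminus U(s,k)$. We may assume that $Z(s,k)$ has probability at least $1/2$, since otherwise (\ref{claim}) holds for large $k$.

The interval $[s+\ell_k,s+3\ell_k]$ contains $m=\lfloor2e^{\eta k}/5\rfloor$ consecutive intervals $[s_i,s_i+5\ell_{k'}]$, and $U(s_i,k')\subset U(s,k)$ for each of them. By (\ref{product}) and the right inequality in (\ref{choice}), $\bigcap_iE(s_i,k')$ has probability at most $1/4$ when $k_0$ is large. As $Z(s,k)$ implies every $Z(s_i,k')$, with probability at least $1/4$ the set $A$ is connected in $\Omega(s,k)$ to some $Q(s_i,k')$. It is then connected in $\Omega(s,k)$ either to $Q(s,k)$ or to
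\[Q':=\{s+\ell_k\le t\le s+3\ell_k,\ k\le r\le k'\},\]
and one of these two events has probability at least $1/8$.

The set $Q'$ is a union of geodesic segments of length $\eta k$, directed towards $\gamma$ and ending in $Q(s,k)$. Its $1$-neighbourhood has volume $\lesssim e^{(n-1)k'}$. By (\ref{narrow}), its $M$-neighbourhood is contained in $U(s,k)\cap\Omega(s,k)$ and misses $A$. So in either case, using Lemma \ref{step} in the second,
\[\fatp[A\lr Q(s,k)\inn\Omega(s,k)]\ge c\,e^{-\alpha\eta k-\epsilon(n-1)k'}\]
for a constant $c>0$. By the left inequality in (\ref{choice}) this is at least $e^{-\beta k}$ when $k_0$ is large. This proves (\ref{claim}).

Finally, apply (\ref{product}) with $s_1=0$ and $m=\lfloor e^k/(5b)\rfloor$. Each $Q(s_i,k)$ lies in $S(\gamma(0),k+1)$. So the conditional probability that $A\lr\{t\ge1\}$ in $\Omega\cap\Lambda$ but $A\nlr S(\gamma(0),k+1)$ in $\Omega$ is at most $\exp(-me^{-\beta k})$. Since $\beta<1$, this is at most $\delta$ for some $k$ not depending on $\Lambda$. Now let $\Lambda$ exhaust $\Hypn$.
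\end{proof}

It follows that two clusters which cross a thick slab are likely to be joined.

\begin{lemma}\label{glue}
Suppose $\Delta<1$. For every $\delta>0$ there is $N<\infty$ such that for all $A,A'\subset\{t\le0\}$ and $\Omega\supset\{0\le t\le N\}$,
\[\fatp\big[A\lr\{t\ge N\}\inn\Omega,\ A'\lr\{t\ge N\}\inn\Omega,\ A\nlr A'\inn\Omega\big]\le\delta.\]
\end{lemma}
\begin{proof}
Take $\rho$ from Lemma \ref{climb} with $\delta=1/8$. Put $L=\rho+a$ and $N=(3m+1)L$. For $1\le j\le m$ let
\[\Sigma_j=\{|t-3jL|\le L\},\qquad\Omega_j=\Omega\cap\{t\le(3j+1)L\}.\]
Let $E_j$ be the event that, in $\Omega_j$, both $A$ and $A'$ are connected to $\{t\ge3jL+1\}$ but they are not connected to each other.

Condition on $X\setminus\Sigma_j$, and suppose that $E_j$ has probability more than $1/2$. By Lemma \ref{climb}, with probability at least $1/4$ both $A$ and $A'$ are connected to $S(\gamma(3jL),\rho)$ in $\Omega_j$. Opening this ball shows that $A\lr A'$ in $\Omega_j$ with probability bounded below. In all cases, then, $\fatp[E_j\mid X\setminus\Sigma_j]\le1-c$ for a constant $c>0$. The event $E_j$ does not depend on the points in $\Sigma_i$ for $i>j$, so $\fatp[\bigcap_jE_j]\le(1-c)^m$. The event in the lemma implies every $E_j$, so it suffices to take $m$ large.
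\end{proof}

\begin{lemma}\label{halfspaces}
Let $q(L)=\fatp[\{t\le0\}\lr\{t\ge L\}]$. If $\Delta=0$, then $q(L)=1$ for all $L$. If $0<\Delta<1$, then $q(L)<1$ for all large $L$.
\end{lemma}
\begin{proof}
A path from $\gamma(0)$ to $\gamma(j(L+a))$ crosses $j$ slabs of thickness $L$ at mutual distance more than $2R$. Hence $\tau(j(L+a))\le q(L)^j$. If $q(L)<1$, Lemma \ref{tube} therefore forces $\Delta>0$.

Now suppose $0<\Delta<1$, and take $\rho$ from Lemma \ref{climb} with $\delta=1/4$. Apply that lemma first in the slab $\{L-1\le t\le L\}$, and then, with $\gamma$ reversed, in $\{0\le t\le1\}$. For $L\ge\rho+2$ this gives
\begin{align*}
q(L)&\le\tfrac14+\fatp[\{t\le0\}\lr S(\gamma(L-1),\rho)]\\
&\le\tfrac12+\fatp[S(\gamma(1),\rho)\lr S(\gamma(L-1),\rho)].
\end{align*}
By (\ref{balls}) the last term tends to $0$ as $L\to\infty$.
\end{proof}

\section{The number of unbounded components in $\Hypn$}\label{number}

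We begin with the criterion for uniqueness.

\begin{prop}\label{unique}
If $\Delta=0$, then $O$ a.s.\ has exactly one unbounded component $K^*$, and the limit set of $K^*$ is the whole sphere at infinity.
\end{prop}
\begin{proof}
\emph{Step 1: half-spaces contain large components.} Let $\gamma$ be a geodesic line. By Lemma \ref{halfspaces}, $\{t\ge N\}\lr\{t\le0\}$ a.s.\ for every $N$. Apply Lemma \ref{climb}, with $\gamma$ reversed, to $A=\{t\ge N\}$ and $\Omega=\{t\ge0\}$. We get $\rho$ such that for all $N\ge1$, with probability at least $1/2$, $S(\gamma(1),\rho)\lr\{t\ge N\}$ in $\{t\ge0\}$. These events decrease in $N$, and only finitely many components meet the ball. So with probability at least $1/2$, some component of $O\cap\{t\ge0\}$ meets the ball and has $\gamma(\infty)$ in its limit set.

Let $H$ be a half-space, $x\in H$, and $\zeta$ an interior point of the limit set of $H$. Choose $\gamma$ with $\gamma(\infty)=\zeta$ and $\{t\ge0\}\subset H$, and open a ball containing $x$ and $S(\gamma(1),\rho)$. We see that with positive probability, the component of $x$ in $O\cap H$ has $\zeta$ in its limit set. By Fubini's theorem, this component is large with positive probability.

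\smallskip
\emph{Step 2: there is exactly one large component.} Fix $\zeta$. By Step 1 and (b), a.s.\ some component of $O$ has $\zeta$ in its limit set. Every component contains a point of a fixed countable dense set. Applying Lemma \ref{glue} to each pair of such points shows that there is a.s.\ only one component with $\zeta$ in its limit set. Call it $K_\zeta$.

For fixed $\zeta\neq\zeta'$, the event $\{K_\zeta=K_{\zeta'}\}$ has positive probability by Step 1 and the FKG inequality. It is invariant under translations along the geodesic from $\zeta$ to $\zeta'$, so it has probability $1$. By Fubini's theorem there is a.s.\ a component $K^*$ which equals $K_\zeta$ for almost every $\zeta$. Its limit set is closed and hence is the whole sphere, and no other component is large.

\smallskip
\emph{Step 3: there is no other unbounded component.} Suppose otherwise. Then there is $\rho>a$ such that with positive probability $S(o,\rho-a)$ meets both $K^*$ and another unbounded component $K$. By (c), $K\setminus S(o,\rho)$ has an unbounded component. Opening $S(o,\rho-a)$ shows that with positive probability,
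\begin{equation}\label{hanging}
K^*\setminus S(o,\rho)\mbox{ has an unbounded component }K'\mbox{ which is not large.}
\end{equation}

Call $x$ \emph{robust} if, for every ball $S$ of radius $\rho$ disjoint from $S(x,\rho+1)$, the point $x$ lies in a large component of $O\setminus S$. A ball of radius $\rho$ cannot meet both of the half-spaces $H^\pm=\{\pm t\ge\rho+1\}$. So $\gamma(0)$ is robust if $S(\gamma(0),\rho+1)\subset O$ and the points $\gamma(\pm(\rho+1))$ lie in large components of $O\cap H^\pm$. This has positive probability by Step 1 and the FKG inequality. Thus robust points exist a.s., and they all lie in $K^*$. In (\ref{hanging}), $K'$ contains no robust point outside $S':=S(o,2\rho+1)$.

Define the \emph{cost} of a path in $O$ as the least number of consecutive pieces, each contained in a unit ball, into which it can be cut. For each $x\in\Hypn$ and each component $Z$ of $K^*\cap S(x,1)$, consider the bounded set of robust points which can be reached from $Z$ at minimal cost. Let $x$ spread one unit of mass uniformly over the $1$-neighbourhood of this set. By (c), the expected total mass sent by $x$ is finite. By (\ref{mtp}), every ball receives finite mass a.s.

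Suppose now that (\ref{hanging}) holds. By (c) there is a finite $\ell$ such that every point of $K^*\cap S'$ can be joined to a robust point at cost at most $\ell$. Let $S(x,1)$ meet $K'$ and miss $S'$, so that some component $Z$ of $K^*\cap S(x,1)$ lies in $K'$. Every path in $O$ from $Z$ to a robust point meets $S'$. If the path has minimal cost and its $i$th piece meets $S'$, then it has at most $i+\ell$ pieces, so it ends within distance $2\ell+2$ of $S'$. Thus $x$ sends at least one unit of mass into $S(o,2\rho+2\ell+4)$. Since $K'$ is unbounded, the set of such $x$ has infinite volume. This is a contradiction.
\end{proof}

\noindent{\em Proof of Theorem \ref{rate}.} The cases $\Delta\ge n-1$ and $\Delta=0$ are Propositions \ref{noperc} and \ref{unique}. If $0<\Delta<n-1$, there is an unbounded component by Proposition \ref{perc}. Were it unique, the FKG inequality would give $\tau(d)\ge\fatp[o\lr\infty]^2>0$ for all $d$, contradicting $\Delta>0$. By (b) there are infinitely many. \qed

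\subsection{The situation at $\lambda_u$ and $\lambda_u^*$}

The next two propositions are the only places where we need $n\ge3$. Both use the fact that a horosphere then contains a Euclidean plane. Recall the following case of the theorem of Liggett, Schonmann and Stacey \cite{lss}. For each $k$ there is $\delta>0$ such that a random set of edges of ${\mathbb Z}^2$ dominates Bernoulli percolation with parameter $3/4$, provided that each edge is present with probability at least $1-6\delta$ and sets of edges at distance more than $k$ are independent. In that case, by the FKG inequality and uniqueness in Bernoulli percolation, any two vertices are connected with probability at least some $c>0$.

\begin{prop}\label{open}
Let $n\ge3$. If $\Delta(\lambda)=0$, then $\Delta(\lambda')=0$ for all $\lambda'$ in a neighbourhood of $\lambda$.
\end{prop}
\begin{proof}
We work at intensity $\lambda$ until the last paragraph. We first observe that for a fixed ball $S$, the set $O\setminus S$ a.s.\ has only one unbounded component. Indeed, if it had two, each would contain an unbounded component of $O\setminus S^a$, and closing $S$ would contradict Proposition \ref{unique}. By (c) it follows that all of $K^*$ outside some bounded set lies in one component of $O\setminus S$.

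Regard $2{\mathbb Z}^2$ as a subset of ${\mathbb R}^{n-1}$. Given $\epsilon>0$ and $\rho<\rho_1<\rho_2$, put $x_v=(v,\epsilon)$ and $A_v=S(x_v,\rho)$ for $v\in2{\mathbb Z}^2$. Let $G_v$ be the event that any two points of $A_v$ which are connected to $\partial S(x_v,\rho_1)$ are connected to each other in $S(x_v,\rho_2)$. We will take $\epsilon$ so small that $S(x_v,\rho_2)\subset B(v,1/2)$. An edge $\{v,w\}$ of $2{\mathbb Z}^2$ with midpoint $\zeta$ is declared \emph{present} if $G_v$ and $G_w$ occur and $A_v\lr A_w$ in $B(\zeta,2)$.

The connections belonging to two adjacent present edges are joined by the event $G_v$ at their common vertex. So a path of present edges from $0$ to $v$ implies $A_0\lr A_v$. The state of an edge is determined by $X\cap B(\zeta,2e^R)$, so the range of dependence is bounded in terms of $R$ alone. Fix the corresponding $\delta$ from \cite{lss}. We now choose the parameters so that each edge is present with probability at least $1-5\delta$.

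Take $N$ from Lemma \ref{glue} for this $\delta$, and put $\eta=e^{-N}/2$. The point $\zeta$ lies on the equator of the hemisphere $\Sigma=\{|x-v|=1\}$. Choose $m$ images $B_1=B(\zeta,\eta),B_2,\dots,B_m$ of $B(\zeta,\eta)$ under rotations about the vertical line through $v$, and a hyperbolic ball $S$, such that
\[\Sigma\subset S\cup B_1\cup\dots\cup B_m.\]
Next choose $\rho$ so that $\fatp[S(o,\rho)\mbox{ meets }K^*]>1-\delta^m$. By Proposition \ref{unique} and (c), we can then choose $\rho_1$ and afterwards $\rho_2$ so that $\fatp[G_v]\ge1-\delta$. This probability does not depend on $\epsilon$.

As $\epsilon\to0$, the ball $A_v$ leaves every bounded set. The unbounded component of $O\setminus S$ is not contained in $B(v,1)$, since its limit set is the whole sphere. So by our first observation, for small $\epsilon$, with probability at least $1-\delta^m$ there is a path in $O\setminus S$ from $A_v$ to $\Sigma$. Stopped at its first visit to $\Sigma$, it shows that $A_v\lr B_i$ in $B(v,1)$ for some $i$. These $m$ events are increasing and equally likely, so the square root trick gives
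\[\fatp[A_v\lr B(\zeta,\eta)\inn B(v,1)]\ge1-\delta.\]
By symmetry the same holds with $w$ in place of $v$. Now apply Lemma \ref{glue} with $t(x)=-\log(2|x-\zeta|)$ and $\Omega=B(\zeta,2)$. Here $A_v,A_w\subset\{t\le0\}$ and $\{t\ge N\}=B(\zeta,\eta)$. We get $\fatp[A_v\lr A_w\inn B(\zeta,2)]\ge1-3\delta$, so the edge is present with probability at least $1-5\delta$.

All edges are present with the same probability, and by (d) it is at least $1-6\delta$ for $\lambda'$ close to $\lambda$. At such an intensity $\fatp[A_0\lr A_v]\ge c>0$ for all $v$. Since $d(x_0,x_v)$ is unbounded, (\ref{balls}) gives $\Delta(\lambda')=0$.
\end{proof}

\begin{prop}\label{dual}
Let $n\ge3$. At every intensity, $\Delta_C=0$ or $\Delta_V=0$.
\end{prop}
\begin{proof}
Suppose that both are positive. Let $\Pi$ be a hyperbolic plane containing a geodesic line $\gamma$ with $\gamma(0)=o$. By (\ref{balls}),
\[\fatp\big[\gamma((-\infty,-k])\lr\gamma([k,\infty))\big]\lesssim\sum_{i,j\ge k}e^{-\Delta_O(i+j)}\to0\quad\mbox{as }k\to\infty.\]
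If all components of $\Pi\setminus O$ are bounded, then by planarity every disc $\Pi\cap S(o,k)$ is surrounded by a connected subset of $O\cap\Pi$, and this subset meets both rays. Hence $\Pi\setminus O$ a.s.\ has an unbounded component. This holds for both choices of $O$, so Proposition \ref{noperc} with $m=2$ gives $\Delta_C<1$ and $\Delta_V<1$. By Lemma \ref{halfspaces} there is $L$ such that $q(L)<1$ for both regions.

For $\zeta\in{\mathbb R}^{n-1}$, consider the event that for every $\epsilon>0$,
\[B(\zeta,e^{-L}/2)\lr\{|x-\zeta|\ge1/2\}\inn\{h\le\epsilon\}.\]
Its probability is at most $q(L)<1$, and it is unaffected by changes of $X$ in bounded sets. So its probability is $0$.

Take a unit square in ${\mathbb R}^{n-1}$, and let $D_\epsilon$ be its copy at height $\epsilon$. For all small $\epsilon$, the boundary of $D_\epsilon$ is covered by one fixed finite family of half-balls $B(\zeta,e^{-L}/2)$. Therefore the probability that $O\cap D_\epsilon$ contains a path joining opposite sides of $D_\epsilon$ tends to $0$ with $\epsilon$, both for $O=C$ and for $O=V$. But $C\cap D_\epsilon$ is the trace of finitely many closed discs. So either $C$ joins the left and right sides of $D_\epsilon$, or $V$ joins the top and bottom sides. This is a contradiction.
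\end{proof}

\subsection{Proof of Theorem \ref{main}}

The case $\lambda=0$ is trivial. Every point of $O$ is within distance $R$ of a favourable cell. So an unbounded component of $O$ yields an infinite sequence of distinct favourable cells, each within distance $a$ of the previous one. A cell has boundedly many such neighbours, so by counting sequences we see that this a.s.\ does not happen when all cells are favourable with small enough probability. By Proposition \ref{perc}, $\Delta_C\ge n-1$ for small $\lambda$ and $\Delta_V\ge n-1$ for large $\lambda$. By Proposition \ref{dual}, $\Delta_V=0$ for small $\lambda$ and $\Delta_C=0$ for large $\lambda$.

The condition $\Delta\ge n-1$ says that $\tau(d)\le e^{-(n-1)d}$ for all $d$, so by (d) it defines a closed subset of $(0,\infty)$. By Proposition \ref{open}, the condition $\Delta=0$ defines an open subset. Together with monotonicity and Theorem \ref{rate}, this shows that all four critical intensities lie in $(0,\infty)$ and that
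\[\{\Delta_C\ge n-1\}=(0,\lambda_c],\qquad\{\Delta_C=0\}=(\lambda_u,\infty),\]
\[\{\Delta_V\ge n-1\}=[\lambda_c^*,\infty),\qquad\{\Delta_V=0\}=(0,\lambda_u^*).\]
Proposition \ref{stable}, applied to $C$ at $\lambda_c$ and to $V$ at $\lambda_c^*$, gives $\lambda_c<\lambda_u$ and $\lambda_u^*<\lambda_c^*$. Since $\Delta_C(\lambda_u)>0$, Proposition \ref{dual} gives $\Delta_V(\lambda_u)=0$, that is, $\lambda_u<\lambda_u^*$. The values of $(N_C,N_V)$ now follow from Theorem \ref{rate}. \qed

\begin{thebibliography}{99}

\bibitem{bpr} S. Basu, R. Pollack and M.-F. Roy, \textit{Algorithms in Real Algebraic Geometry (2nd ed.)}, Springer, 2006.

\bibitem{bs96} I. Benjamini and O. Schramm, \textit{Percolation beyond ${\mathbb Z}^d$, many questions and a few answers}, Electron. Commun. Probab. {\bf 1} (1996), 71--82.

\bibitem{bs01} I. Benjamini and O. Schramm, \textit{Percolation in the hyperbolic plane}, J. Amer. Math. Soc. {\bf 14} (2001), 487--507.

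\bibitem{dickson} M. Dickson, \textit{Non-uniqueness phase in hyperbolic marked random connection models using the spherical transform}, arXiv:2412.12854.

\bibitem{dh} M. Dickson and M. Heydenreich, \textit{Mean-field behaviour of the random connection model on hyperbolic space}, arXiv:2505.09025.

\bibitem{dst} H. Duminil-Copin, V. Sidoravicius and V. Tassion, \textit{Absence of infinite cluster for critical Bernoulli percolation on slabs}, Comm. Pure Appl. Math. {\bf 69} (2016), 1397--1411.

\bibitem{dct} H. Duminil-Copin and V. Tassion, \textit{A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model}, Comm. Math. Phys. {\bf 343} (2016), 725--745.

\bibitem{haggperes} O. H\"aggstr\"om and Y. Peres, \textit{Monotonicity of uniqueness for percolation on Cayley graphs: all infinite clusters are born simultaneously}, Probab. Theory Related Fields {\bf 113} (1999), 273--285.

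\bibitem{hutch16} T. Hutchcroft, \textit{Critical percolation on any quasi-transitive graph of exponential growth has no infinite clusters}, C. R. Math. Acad. Sci. Paris {\bf 354} (2016), 944--947.

\bibitem{hutch19} T. Hutchcroft, \textit{Percolation on hyperbolic graphs}, Geom. Funct. Anal. {\bf 29} (2019), 766--810.

\bibitem{hutch20} T. Hutchcroft, \textit{Nonuniqueness and mean-field criticality for percolation on nonunimodular transitive graphs}, J. Amer. Math. Soc. {\bf 33} (2020), 1101--1165.

\bibitem{hp} T. Hutchcroft and M. Pan, \textit{Dimension jump at the uniqueness phase transition for percolation in $T\times{\mathbb Z}^d$}, Preprint, 2024.

\bibitem{im} M. Irlbeck and T. M\"uller, \textit{Non-vanishing uniqueness threshold for hyperbolic Poisson-Voronoi percolation in dimension at least three}, arXiv:2607.17764.

\bibitem{lalley} S.P. Lalley, \textit{Percolation on Fuchsian groups}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 34} (1998), 151--177.

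\bibitem{lastpenrose} G. Last and M. Penrose, \textit{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{lss} T.M. Liggett, R.H. Schonmann and A.M. Stacey, \textit{Domination by product measures}, Ann. Probab. {\bf 25} (1997), 71--95.

\bibitem{meester} R. Meester and R. Roy, \textit{Continuum Percolation}, Cambridge University Press, 1996.

\bibitem{ms} Y. Mu and A. Sapozhnikov, \textit{Indistinguishability of unbounded components in the occupied and vacant sets of Boolean models on symmetric spaces}, arXiv:2504.05027.

\bibitem{openai} OpenAI, \textit{Nonuniqueness of percolation on nonamenable quasi-transitive graphs}, Preprint, 2026, github.com/openai/math.

\bibitem{peres} Y. Peres, \textit{Percolation on nonamenable products at the uniqueness threshold}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 36} (2000), 395--406.

\bibitem{ratcliffe} J.G. Ratcliffe, \textit{Foundations of Hyperbolic Manifolds}, Springer, 2006.

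\bibitem{sarkar} A. Sarkar, \textit{Co-existence of the occupied and vacant phase in Boolean models in three or more dimensions}, Adv. Appl. Prob. {\bf 29} (1997), 878--889.

\bibitem{schonmann} R.H. Schonmann, \textit{Mean-field criticality for percolation on planar non-amenable graphs}, Comm. Math. Phys. {\bf 225} (2002), 453--463.

\bibitem{tykesson} J. Tykesson, \textit{The number of unbounded components in the Poisson Boolean model of continuum percolation in hyperbolic space}, Electron. J. Probab. {\bf 12} (2007), 1379--1401.

\bibitem{tykesson2} J. Tykesson, \textit{Continuum percolation at and above the uniqueness threshold on homogeneous spaces}, J. Theoret. Probab. {\bf 22} (2009), 402--417.

\end{thebibliography}
\end{document}
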